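\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{lm}{Lemma}
\newtheorem{tm}{Theorem}
\newtheorem{Corollary}{Corollary}

\newcommand{\ext}{\operatorname{Ext}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ob}{\operatorname{Ob}}
\newcommand{\vd}{\operatorname{vd}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\oh}{\mathcal{O}}
\newcommand{\com}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\proj}{\mathbf{P}}
\newcommand{\bZ}{\mathsf{Z}}
\newcommand{\bN}{\mathsf{N}}
\newcommand{\bA}{\mathsf{A}}
\newcommand{\bC}{\mathsf{C}}
\newcommand{\bW}{\mathsf{W}}
\newcommand{\bV}{\mathsf{V}}
\newcommand{\bw}{\mathsf{w}}
\newcommand{\bpf}{\noindent {\em Pro\mbox{}of.} }
\newcommand{\epf}{\qed \vspace{+10pt}}

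\begin{document}

\title{Degree 0 Donaldson-Thomas theory and quotient singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

\subsection{Overview}

The degree 0 Donaldson-Thomas invariants of a 3-fold are the virtual degrees of its Hilbert schemes of points. In \cite{MNOP2}, Maulik, Nekrasov, Okounkov, and Pandharipande evaluate the equivariant vertex on finite partitions and deduce the formula
\begin{equation}\label{mnop}
\bZ(X)_0=M(-q)^{\int_X c_3(T_X\otimes K_X)},\qquad M(q)=\prod_{m\geq1}(1-q^m)^{-m},
\end{equation}
for nonsingular, projective, toric $X$. The formula is now known for all nonsingular projective 3-folds \cite{BF,Li,LP}, see also \cite{Beh2}. It has relative \cite{LP} and K-theoretic \cite{Ok} versions.

We study 3-folds with quotient singularities, viewed as orbifolds. The earlier evaluations known to us concern Gorenstein orbifolds which are either Calabi-Yau \cite{Y,GJ,Moz,Cal} or toric with transverse $A_n$ singularities \cite{Zh2}. Here the orbifold need not be Gorenstein, Calabi-Yau, or toric. There are three main results.
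\begin{enumerate}
\item[(i)] A product formula extending \eqref{mnop} holds whenever $X$ is Gorenstein outside a finite set (Theorem \ref{prod}). All canonical and all isolated quotient singularities are allowed.
\item[(ii)] If the singularities are isolated, formula \eqref{mnop} holds unchanged {\em if and only if $X$ is terminal} (Theorem \ref{term}).
\item[(iii)] The equivariant vertex formula of \cite{MNOP2} extends to the toric singularities allowed in (i) (Theorem \ref{vert}). For a terminal point of index $r$, the vertex is the $r$-th root of the vertex of $\com^3$.
\end{enumerate}
The product formula has a factor for each singular curve and for each of finitely many points. We evaluate all the curve factors, and the point factors for three families of groups. The families include every Gorenstein and every terminal quotient singularity. The cases left open are listed in Section \ref{open}.

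\subsection{Methods}

Since $T_X\otimes K_X\cong\Omega^2_X$, the exponent in \eqref{mnop} counts the zeros of a 2-form. We show that every {\em continuous} section of $\Omega^2$ localizes the virtual class to the subschemes supported on its zeros. The product formula is then a Poincar\'e-Hopf theorem. For nonsingular $X$, we obtain another proof of \eqref{mnop}.

Localization by holomorphic 2-forms is due to Lee and Parker \cite{LeeP} and to Kiem and Li \cite{KL}. It was applied to sheaves on 3-folds in \cite{MPT}. We use the cone theorem of Kiem and Li and their idea of pushing the zero section off the cone. The additional point is that, on a Hilbert scheme of points, the cosections of {\em local} 2-forms can be patched by convexity. The evaluations at the zeros rest on \cite{Beh,BF}.

\section{The degree 0 theory of orbifolds}

\subsection{DT theory}

An {\em orbifold} $\X$ is a connected, nonsingular, proper Deligne-Mumford stack of dimension 3 over $\com$, with trivial generic stabilizer and projective coarse space $X$. The stabilizer $G_p$ of a point $p$ acts faithfully on the tangent space $\com^3$. There are \'etale maps
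\begin{equation}\label{chart}
\X\longleftarrow\mathcal V\longrightarrow[\com^3/G_p]
\end{equation}
which identify a classical neighborhood of $p$ with a neighborhood of the origin. Every projective 3-fold with quotient singularities is the coarse space of a unique orbifold whose stabilizers contain no reflections.

Let $\alpha$ be a numerical class of 0-dimensional sheaves on $\X$. Let $I_\alpha(\X)$ be the projective scheme of substacks $Y\subset\X$ with $[\oh_Y]=\alpha$. It carries a perfect obstruction theory \cite{GT,Zh1}. The tangent and obstruction spaces at the ideal sheaf $\cI$ of $Y$ are $\ext^1(\cI,\cI)_0$ and $\ext^2(\cI,\cI)_0$. The virtual dimension,
$$\vd(\alpha)=\chi(\oh_\X,\oh_\X)-\chi(\cI,\cI),$$
may be nonzero if $\X$ has a stabilizer not contained in $\SL_3$. The degree 0 partition function is
$$\bZ(\X)_0=\sum_{\vd(\alpha)=0}q^\alpha\int_{[I_\alpha(\X)]^{vir}}1 .$$
The monomial of a general point is denoted by $q$. Every point of the support of $Y$ contributes at least 1 to $\chi(\oh_Y)$, and only finitely many classes occur for each value of $\chi(\oh_Y)$. All series are expanded in this grading.

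For a finite group $G\subset\GL_3$, we regard $[\com^3/G]$ as an open substack of $[\proj^3/G]$. Its Hilbert scheme $I_\rho([\com^3/G])$ parameterizes $G$-invariant ideals of $\com[x_1,x_2,x_3]$ with quotient isomorphic to the representation $\rho$. The variable $q$ corresponds to the regular representation. We substitute variables without further notation in two ways: by induction from a subgroup, and by $\rho\mapsto[\oh_p\otimes\rho]$ in a chart \eqref{chart}.

\subsection{Local series}

A finite group $G\subset\GL_3$ is {\em admissible} if every element with eigenvalue 1 has determinant 1. An orbifold is admissible if all its stabilizers are. Equivalently, there are no reflections and $X$ is Gorenstein outside a finite set. Isolated quotient singularities are admissible. So are canonical quotient singularities, since they are Du Val in codimension 2.

Let $G$ be admissible. An {\em axis} of $G$ is a line $\ell\subset\com^3$ through 0 with nontrivial pointwise stabilizer $\Gamma_\ell$. The group $\Gamma_\ell$ is conjugate to a subgroup of $\SL_2$. Let $e_\ell$ be its index in the setwise stabilizer of $\ell$. Sums and products over $\ell$ are taken over the $G$-orbits of axes.

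Let $\vol=dx_1\wedge dx_2\wedge dx_3$, let $\epsilon=e^{2\pi i/3}$, and let
\begin{equation}\label{xi}
\xi_\epsilon=x_1\partial_1+\epsilon\,x_2\partial_2+\epsilon^2x_3\partial_3 .
\end{equation}
We distinguish three families of admissible groups, up to conjugacy:
\begin{enumerate}
\item[(I)] $G\subset\SL_2\times\GL_1$,
\item[(II)] $G\subset\SL_3$,
\item[(III)] $G\not\subset\SL_3$, and $G$ fixes the 2-form $\iota_{\xi_\epsilon}\vol$.
\end{enumerate}
The groups of type (I) are those which fix a nonzero constant 2-form.

In type (II), let $\nu$ be the Behrend function, and let
$$\bN_G=\sum_\rho\chi\big(I_\rho([\com^3/G]),\nu\big)\,q^\rho$$
be the usual Calabi-Yau partition function. For the trivial group, $\bN_G=M(-q)$ by \cite{BF}. For $\Gamma\subset\SL_2$,
\begin{equation}\label{ade}
\bN_\Gamma=M(-q)^{k}\prod_{\rho\in R}\ \prod_{m\geq1}\big(1-q^\rho(-q)^m\big)^{-m}
\end{equation}
by \cite{Y,GJ,Moz}. Here, $k$ is the number of irreducible representations of $\Gamma$, and $R$ is the finite ADE root system whose simple roots are the nontrivial irreducible representations. Define
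$$\bA_\Gamma=\bN_\Gamma\cdot M(-q)^{-1/|\Gamma|}.$$

In type (III), an element $g$ carries $\xi_\epsilon$ to $\det(g)^{\pm1}\xi_\epsilon$. Hence $g$ is diagonal if $\det g=1$, and permutes the coordinate axes cyclically otherwise. The $G$-invariant monomial ideals $\cI_\pi$ therefore correspond to the {\em cyclically symmetric} 3-dimensional partitions $\pi$. Let $\rho(\pi)$ be the representation $\oh/\cI_\pi$, and define
$$\bN_G=\sum_{\pi\ \text{cyclically symmetric}}(-1)^{\dim\Hom(\cI_\pi,\oh/\cI_\pi)^G}\,q^{\rho(\pi)}.$$
The basic example is $\frac19(1,4,7)$, generated by $e^{2\pi i/9}$ times a cyclic permutation matrix.

\subsection{Results}

Let $\X$ be admissible. A point $p$ is {\em special} if $G_p$ fixes no nonzero tangent vector. There are finitely many special points. The other stacky points lie on curves. Let $\mathcal C_j$ be the normalizations of the irreducible stacky curves, with generic stabilizers $\Gamma_j\subset\SL_2$. The map $\mathcal C_j\to\X$ is an immersion with normal bundle $N_j$. Let
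$$d_j=-|\Gamma_j|\int_{\mathcal C_j}c_1(N_j).$$

\begin{tm}\label{prod}
There are series $\bC_G$, depending only upon the admissible group $G\subset \GL_3$, such that
$$\bZ(\X)_0=M(-q)^{\int_\X c_3(T_\X\otimes K_\X)}\ \prod_j\bA_{\Gamma_j}^{\,d_j}\prod_{p\ \mathrm{special}}\bC_{G_p}$$
for every admissible orbifold $\X$. In type {\em (I)}, $\bC_G=1$. In types {\em (II)} and {\em (III)},
$$\bC_G=\bN_G\cdot M(-q)^{-1/|G|}\prod_\ell\bA_{\Gamma_\ell}^{-1/e_\ell}.$$
\end{tm}

The terminal quotient singularities of dimension 3 are the cyclic singularities $\frac1r(1,-1,a)$ with $\gcd(a,r)=1$, see \cite{MS,Reid}. They are of type (I).

\begin{tm}\label{term}
Let $\X$ be an orbifold with finitely many stacky points. Then
$$\bZ(\X)_0=M(-q)^{\int_\X c_3(T_\X\otimes K_\X)}$$
if and only if $X$ is terminal. In the terminal case, the exponent equals
$$\chi_{top}(X)-24\chi(\oh_X)+\sum_p\big(|G_p|-1\big).$$
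\end{tm}

For example, the partition function of $\proj(1,1,1,2)$ is $M(-q)^{-19}$.

\section{Localization by 2-forms}

\subsection{Summary}

In this Section, $\X$ is an arbitrary orbifold. Let $U\subset\X$ be open in the classical topology, and let $I_\alpha(U)\subset I_\alpha(\X)$ be the open set of substacks supported in $U$. Let $\beta$ be a continuous section of $\Omega^2_\X$ over $U$ with {\em compact} zero set $\Sigma$. We will construct classes
$$[I_\alpha(U)]_\beta\in H_{2\vd(\alpha)}(I_\alpha(U),\Z)$$
and form the series
$$\bZ(U,\beta)=\sum_{\vd(\alpha)=0}q^\alpha\deg\,[I_\alpha(U)]_\beta .$$

\begin{tm}\label{loc}
The series $\bZ(U,\beta)$ has the following properties.
\begin{enumerate}
\item[(a)] $\bZ(\X,\beta)=\bZ(\X)_0$.
\item[(b)] It is unchanged if $U$ is replaced by a smaller neighborhood of $\Sigma$. In particular, it equals 1 if $\Sigma$ is empty.
\item[(c)] $\bZ(U_1\sqcup U_2,\beta)=\bZ(U_1,\beta)\cdot\bZ(U_2,\beta)$.
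\item[(d)] It is constant along a homotopy $\beta_t$ whose zero set in $U\times[0,1]$ is compact.
\item[(e)] It is preserved by isomorphisms of open sets induced by \'etale correspondences as in \eqref{chart}.
\end{enumerate}
\end{tm}

\subsection{The obstruction cone}\label{cone}

Let $\mathfrak I$ be the universal ideal sheaf on $I_\alpha(\X)\times\X$, and let $\pi_1$ be the first projection. The obstruction theory is obtained by duality along $\pi_1$ from the Atiyah class,
$$R\mathcal Hom(\mathfrak I,\mathfrak I)_0\to\pi_1^*\mathbb L_{I_\alpha(\X)}[1].$$
The trace-free complex is acyclic away from the universal substack, which is finite over $I_\alpha(\X)$ on coarse spaces. The Atiyah class, and duality for complexes with such support, are compatible with \'etale pull-back. So the obstruction theory depends only upon an \'etale neighborhood of the universal substack. We will use two consequences.
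\begin{enumerate}
\item[(L1)] The union map, from the locus of disjoint pairs in $I_{\alpha_1}(\X)\times I_{\alpha_2}(\X)$ to $I_{\alpha_1+\alpha_2}(\X)$, is \'etale. It pulls the obstruction theory back to the direct sum.
\item[(L2)] Let $\mathcal V\to\X$ be \'etale. On the open locus of substacks of $\mathcal V$ which map isomorphically to closed substacks of $\X$, the induced map of Hilbert schemes is \'etale and preserves the obstruction theory.
\end{enumerate}

Let $\Ob$ be the obstruction sheaf. A surjection $E\to\Ob$ from a vector bundle of rank $e$ determines a closed cone $C\subset E$ of pure dimension $e+\vd(\alpha)$, whose intersection with the zero section is the virtual class \cite[Section 2]{Beh}. If $E'\to E$ is surjective, the cone in $E'$ is the inverse image of $C$. On a quasi-projective scheme, any two choices of $E$ are dominated by a third.

\subsection{Cosections}

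Let $Y\in I_\alpha(\X)$ have ideal sheaf $\cI$. Serre duality gives
\begin{equation}\label{dual}
\Ob_Y^\vee=\ext^1(\cI,\cI\otimes K_\X)_0=\Hom(\cI,\oh_Y\otimes K_\X).
\end{equation}
For the second equality, the trace-free group is $H^0(\mathcal Ext^1(\cI,\cI\otimes K_\X))$. The connecting map
$$\mathcal Hom(\cI,\oh_Y\otimes K_\X)\to\mathcal Ext^1(\cI,\cI\otimes K_\X)$$
is an isomorphism, because $\mathcal Hom(\cI,\cI)=\mathcal Hom(\cI,\oh_\X)$ and $\mathcal Ext^1(\cI,\oh_\X)=0$.

A {\em local 2-form} $\gamma$ at $Y$ is a germ of a regular 2-form, in the \'etale topology of $X$, at each point of the support of $Y$. The germs at different points are independent. In a chart \eqref{chart}, they are $G_p$-invariant. The map
$$\cI\to\oh_Y\otimes K_\X,\qquad f\mapsto df\wedge\gamma,$$
is $\oh_\X$-linear. By \eqref{dual}, it defines an element
$$\sigma_Y(\gamma)\in\Ob_Y^\vee\subset E_Y^\vee,$$
which depends linearly upon $\gamma$.

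Over an \'etale neighborhood of $Y$ in $I_\alpha(\X)$, the universal substack splits according to the points of the support of $Y$, and the pieces lift to the domains of the germs. The same formula, followed by the connecting map and relative duality, then defines a cosection
$$\sigma(\gamma):\Ob\to\oh$$
on this neighborhood. Its value at a nearby point $Y'$ is $\sigma_{Y'}(\gamma)$.

\begin{lm}\label{cos}
If $\gamma$ is nonzero at some point of the support of $Y$, then $\sigma_Y(\gamma)$ is nonzero and vanishes on the points of the fiber $C_Y$.
\end{lm}

\bpf
Work on the cover $\com^3$ in a chart at the point, and write $\gamma=\iota_\xi\vol$ with $\xi(0)\neq0$. Then $df\wedge\gamma=\xi(f)\vol$. If $\sigma_Y(\gamma)=0$, the ideal $\cI$ is preserved by $\xi$. Choose a function $y$ with $y(0)=0$ and $\xi(y)(0)\neq0$. For large $n$, the local ideal contains $y^n$, and hence contains the unit $\xi^n(y^n)$. This is impossible, so $\sigma(\gamma)$ is surjective near $Y$.

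By the theorem of Kiem and Li \cite[Section 4]{KL}, the support of the obstruction cone lies in the kernel of every surjective cosection.
\epf

\subsection{The localized class}

Fix a Hermitian metric on $\Omega^2_\X$. Let $B\subset I_\alpha(U)$ be the compact set of substacks supported in $\Sigma$. For $Y\in I_\alpha(U)\setminus B$, call a local 2-form $\gamma$ {\em positive} if
$$\re\langle\gamma,\beta\rangle\geq0$$
on a neighborhood of the support of $Y$, with strict inequality at some point of the support. Let
$$P_Y=\{\,\sigma_Y(\gamma)\ |\ \gamma\text{ positive}\,\}\subset E_Y^\vee .$$
These sets have three properties.
\begin{enumerate}
\item[(P1)] $P_Y$ is a convex cone. By Lemma \ref{cos}, its elements are nonzero and vanish on $C_Y$.
\item[(P2)] $P_Y$ is nonempty. Indeed, pick a point $x\notin\Sigma$ in the support of $Y$. The vector $\beta(x)$ is $G_x$-invariant, so it is the value of a germ at $x$. Take the zero germ at the other points.
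\item[(P3)] A local 2-form which is positive at $Y$ is positive at all nearby $Y'$.
\end{enumerate}
By a partition of unity, there is a continuous section $\sigma$ of $E^\vee$ over $I_\alpha(U)\setminus B$ with values in the sets $P_Y$. After multiplication by a positive function, $\sigma$ extends continuously by zero across $B$.

A {\em localizing pair} $(\sigma,\zeta)$ consists of continuous sections of $E^\vee$ and $E$ over $I_\alpha(U)$ satisfying
$$\sigma(Y)\in P_Y\quad\text{and}\quad\re\,\sigma(\zeta)(Y)>0\qquad\text{for all }Y\notin B.$$
For example, $\zeta$ may be taken to be the dual $\sigma^\dagger$ of $\sigma$ in a Hermitian metric on $E$.

Let $\tau$ be the tautological section of the pull-back of $E$ to $C$. By (P1), the section $\tau-\zeta$ vanishes only on the compact set $C\cap\zeta(B)$. It therefore has a compactly supported Euler class,
$$\mathsf e(\tau-\zeta)\in H_c^{2e}\big(C|_{I_\alpha(U)},\Z\big).$$
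We define $[I_\alpha(U)]_\beta$ to be the push-forward of $\mathsf e(\tau-\zeta)\cap[C]$ to $I_\alpha(U)$. In virtual dimension 0, its degree is the intersection number of $C$ with the graph of $\zeta$.

\subsection{Proof of Theorem \ref{loc}}

We first check independence of the choices. For fixed $\sigma$, the allowed $\zeta$ form a convex set containing $\sigma^\dagger$. The allowed $\sigma$ also form a convex set. Hence any two localizing pairs are homotopic through localizing pairs, and the Euler classes agree. If $E'\to E$ is surjective, a continuous splitting identifies the cone in $E'$ with $C\oplus\ker(E'\to E)$. The class is then unchanged by the Thom isomorphism.

Next, let $\beta_t$ be a homotopy as in (d), and allow the metric on $\Omega_\X^2$ to vary with $t$. The germs chosen in (P2) are either zero or strictly positive. They remain positive when both $Y$ and $t$ vary slightly. A partition of unity on the open set of pairs $(Y,t)$ with $Y$ not supported in the zeros of $\beta_t$ yields a continuous family of localizing pairs. The complement of this open set is compact. So the Euler class is constant. This proves (d) and independence of the metric.

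If $U=\X$, the base is compact, and $\zeta$ may be scaled to zero. This proves (a). Localizing pairs restrict to smaller neighborhoods of $\Sigma$, and the support of the Euler class lies over $B$. This proves (b). The identification \eqref{dual} is local along $Y$, so (L2) proves (e).

For (c), property (L1) gives
$$I_\alpha(U_1\sqcup U_2)=\bigsqcup_{\alpha_1+\alpha_2=\alpha}I_{\alpha_1}(U_1)\times I_{\alpha_2}(U_2),$$
with cones $C_1\times C_2\subset E_1\oplus E_2$. Choose localizing pairs on the two factors which vanish over the respective compact sets $B$. Their direct sum is a localizing pair. Hence the localized class is the product of the two classes. Homology vanishes in negative degrees, so only the terms with $\vd(\alpha_1)=\vd(\alpha_2)=0$ contribute in virtual dimension 0.
\epf

\section{The product formula}

\subsection{Gorenstein zeros}

For a continuous $G$-invariant 2-form $\beta$ on $\com^3$ with compact zero set, write $\bZ_G(\beta)$ for $\bZ([\com^3/G],\beta)$. Let
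$$\beta^+=\iota_{x_1\partial_1+x_2\partial_2+x_3\partial_3}\vol,\qquad
\beta^-=\iota_{x_1\partial_1+x_2\partial_2+\bar x_3\partial_3}\vol .$$

\begin{lm}\label{plus}
If $G\subset\SL_3$, then $\bZ_G(\beta^+)=\bN_G$.
\end{lm}

\bpf
Let $I=I_\rho([\com^3/G])$. The form $\vol$ makes the obstruction theory symmetric \cite{BF}, so $\Ob=\Omega_I$. By \eqref{dual}, the global cosection $\sigma=\sigma(\beta^+)$ is, up to sign, the vector field of the scaling action on $I$. It takes values in the sets $P_Y$, since $\beta^+$ is positive with respect to itself.

The Hilbert-Chow morphism $I\to\operatorname{Sym}^{\dim\rho}(\com^3)$ is projective. Let $f_1,\dots,f_b$ be homogeneous generators, of degrees $m_i>0$, for the coordinate ring of the target. There is a closed embedding
$$I\subset A=\proj^a\times\com^b$$
in which the $f_i$ are the coordinates of $\com^b$. The function $\phi=\sum|f_i|^2$ is proper on $A$. It vanishes on $I$ exactly at the substacks supported at the origin. Take $E=\Omega_A|_I$ and $\zeta=\pm\partial\phi$. With the correct sign,
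$$\sigma(\zeta)=\sum m_i|f_i|^2,$$
so $(\sigma,\zeta)$ is a localizing pair. The sign does not affect the intersection with the cone $C$.

By \cite[Section 4]{Beh}, the cycle $[C]\subset T^*A$ is the characteristic cycle of the constructible function $\nu$. Kashiwara's index theorem \cite[Theorem 9.5.3]{KS} applies when $\phi$ has compact sublevel sets and the graph of $d\phi$ meets the characteristic cycle in a compact set. It identifies the intersection number with $\chi(I,\nu)$.
\epf

\begin{lm}\label{minus}
If $\Gamma\subset\SL_2$ is finite, possibly trivial, then $\bZ_\Gamma(\beta^-)=\bN_\Gamma^{-1}$.
\end{lm}

\bpf
Write $x_3=u+iv$, and contract $\vol$ with
$$x_1\partial_1+x_2\partial_2+(u^2-t+iv)\,\partial_3,\qquad -1\leq t\leq1 .$$
The forms are $\Gamma$-invariant, and the total zero set is compact. At $t=-1$ there are no zeros. At $t=1$ there are two zeros, $(0,0,\pm1)$. Near them, the form is homotopic to translates of $\beta^+$ and $\beta^-$ through invariant forms with an isolated zero. By Theorem \ref{loc},
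$$\bZ_\Gamma(\beta^+)\cdot\bZ_\Gamma(\beta^-)=1 .$$
Lemma \ref{plus} completes the proof.
\epf

\subsection{Zeros of type (III)}

\begin{lm}\label{cyc}
If $G$ is of type {\em (III)}, then $\bZ_G(\iota_{\xi_\epsilon}\vol)=\bN_G$.
\end{lm}

\bpf
Write $\xi=\xi_\epsilon$. We use the global cosection $\sigma=\sigma(\iota_\xi\vol)$ and $\zeta=\sigma^\dagger$. By the cone theorem of \cite{KL}, the graph of $\zeta$ meets $C$ only where $\sigma=0$, that is, at the $\xi$-invariant ideals.

The flow of $\xi$ is Zariski dense in the torus $t_1t_2t_3=1$. By \cite[Section 4]{BF}, the fixed points of this torus on $\mathsf H=\operatorname{Hilb}^n(\com^3)$ are the monomial ideals, and their tangent spaces contain no trivial weight. Hence the intersection lies over the ideals $\cI_\pi$ with $\pi$ cyclically symmetric, and $\xi$ acts invertibly on
$$T_\pi=\Hom(\cI_\pi,\oh/\cI_\pi).$$
We must show that the contribution of $\cI_\pi$ is $(-1)^{\dim T_\pi^G}$.

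Let $H$ be the reductive group generated by $G$ and the diagonal matrices. It fixes $\cI_\pi$. A symmetric obstruction theory is locally given by an almost closed 1-form \cite[Section 3]{Beh}. The construction only requires lifts through surjections of modules, so it can be made $H$-equivariantly, as is done for tori in \cite[Section 2]{BF}. We obtain a nonsingular affine $H$-variety $A$ with tangent space $T_\pi$ at $\cI_\pi$, and a 1-form $\omega$ on $A$ which transforms like $\vol$. The form $\omega$ cuts out a neighborhood of $\cI_\pi$ in $\mathsf H$, with its symmetric obstruction theory. If $J$ is the ideal of this neighborhood, then $d\omega\in J\,\Omega^2_A$.

Let $\eta$ be the vector field on $A$ induced by scaling $\com^3$, normalized by $L_\eta\omega=3\omega$. Let $f=\frac13\iota_\eta\omega$. Since $\eta$ vanishes at $\cI_\pi$, Cartan's formula gives
$$df=\omega-\tfrac13\iota_\eta d\omega=\Phi\,\omega$$
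for an endomorphism $\Phi$ of $\Omega_A$ equal to the identity at $\cI_\pi$. By averaging, $\Phi$ is $H$-invariant. The function $f$ is invariant under the torus $t_1t_2t_3=1$, so $\xi(f)=0$.

The Hilbert scheme of $[\com^3/G]$ is $\mathsf H^G$, with the invariant part of the obstruction theory. Let $E\subset\Omega_A|_{A^G}$ be the summand on which $G$ acts as on $\vol$. Near $\cI_\pi$, the obstruction theory of $\mathsf H^G$ is given by the section $s=\omega|_{A^G}$ of $E$. Up to sign, $\sigma$ is contraction with $\xi$. Thus $\sigma$ and $\zeta$ extend over $A^G$.

We have $\sigma(\Phi s)=0$ identically. Hence $\ker\sigma$ contains the graphs of $\lambda\Phi s$ for all $\lambda\in\com$, and also their limit $\Phi C$ as $\lambda\to\infty$. It contains $C$ by the cone theorem. By linearity, it contains
$$\big((1-t)+t\Phi\big)C,\qquad 0\leq t\leq1 .$$
Together, the two families deform $C$ to the zero section of $E$ inside $\ker\sigma$.

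The derivative of $\sigma$ at $\cI_\pi$ is, up to sign, the map $\xi:T_\pi^G\to E^\vee_{\cI_\pi}$. It is an isomorphism, since $\xi$ is invertible on $T_\pi$ and shifts the isotypic components by a character. In particular, the virtual dimension is 0 and the zero of $\sigma$ is isolated. Near $\cI_\pi$, the graph of $\zeta$ meets $\ker\sigma$ only over this zero. The local intersection number is therefore constant during the deformation, and equals the index of $\zeta$ on $A^G$. The derivative of $\zeta$ is a conjugate-linear isomorphism, so the index is $(-1)^{\dim T_\pi^G}$.
\epf

\subsection{Proof of Theorem \ref{prod}}

Let $G$ be admissible. We first find a continuous invariant 2-form on $\com^3$ with no zeros away from the origin. The axes meet $S^5$ in disjoint circles. Over such a circle, an invariant form takes values in the line of $\Gamma_\ell$-invariant 2-forms. Complex line bundles on a circle are trivial, so we can choose a nowhere zero invariant section over the circles, and extend it invariantly to $S^5$. Away from the circles, $S^5/G$ is a 5-manifold and $\Omega^2$ has real rank 6. A perturbation removes all zeros. Finally, extend by $\beta(tx)=t\beta(x)$ for $t\geq0$.

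For any invariant $\beta$ without zeros away from the origin, let $\deg\beta$ be the degree of $\beta/|\beta|:S^5\to S^5$. Let $\deg_\ell\beta$ be the winding number of $\beta$ on the axis $\ell$. Define
\begin{equation}\label{CG}
\bC_G=\bZ_G(\beta)\cdot M(-q)^{-\deg\beta/|G|}\prod_\ell\bA_{\Gamma_\ell}^{-\deg_\ell\beta/e_\ell}.
\end{equation}
Independence of $\beta$ is checked below.

We now build a continuous section of $\Omega^2_\X$ in three steps.
\begin{enumerate}
\item[(1)] In a chart at each special point $p$, take a form $\beta_p$ as above.
\item[(2)] Along $\mathcal C_j$, the invariant part of $\Omega^2_\X$ is the line bundle $\det N_j^\vee$. Extend the section along $\mathcal C_j$ with finitely many new zeros. We may assume it equals $x_3\,dx_1\wedge dx_2$ or $\bar x_3\,dx_1\wedge dx_2$ in a chart at each new zero. Prescribe $\beta^+$ or $\beta^-$ on a small ball there. Let $n_j$ be the signed number of new zeros.
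\item[(3)] Extend over $\X$ by a partition of unity. No further zeros lie near the stacky locus. After a perturbation, the further zeros are transverse. Each is locally homotopic to $\beta^+$ or $\beta^-$ according to its sign, since $\GL_6(\mathbb R)$ has two components. Let $n_0$ be their signed number.
\end{enumerate}
By Theorem \ref{loc} and Lemmas \ref{plus} and \ref{minus},
\begin{equation}\label{raw}
\bZ(\X)_0=M(-q)^{n_0}\prod_j\bN_{\Gamma_j}^{\,n_j}\prod_p\bZ_{G_p}(\beta_p).
\end{equation}
Numerical classes are constant in connected families, so the series $\bN_{\Gamma_j}$ does not depend upon the position of the zero on $\mathcal C_j$. It also agrees with $\bN_{\Gamma_\ell}$ for every branch $\ell$ of $\mathcal C_j$ at a special point.

The orbifold Poincar\'e-Hopf formula, applied to $\Omega^2_\X$ and to $\det N_j^\vee$, gives
\begin{align*}
\int_\X c_3(T_\X\otimes K_\X)&=n_0+\sum_j\frac{n_j}{|\Gamma_j|}+\sum_p\frac{\deg\beta_p}{|G_p|},\\
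d_j&=n_j+\sum_{(p,\ell)}\frac{\deg_\ell\beta_p}{e_\ell}.
\end{align*}
The last sum is over the branches of $\mathcal C_j$ at special points. Substitution of these relations and \eqref{CG} in \eqref{raw} yields the product formula.

Let $\beta$ and $\beta'$ be two choices for the same group $G$. Apply steps (2) and (3) on a spherical shell, with $\beta$ inside and $\beta'$ outside. The result is linearly homotopic to $\beta'$ with compact zero set. If $n_\ell$ and $n_0$ count the zeros in the shell modulo $G$, then
$$\bZ_G(\beta')=\bZ_G(\beta)\,M(-q)^{n_0}\prod_\ell\bN_{\Gamma_\ell}^{\,n_\ell},$$
$$\frac{\deg\beta'-\deg\beta}{|G|}=n_0+\sum_\ell\frac{n_\ell}{|\Gamma_\ell|},\qquad
\frac{\deg_\ell\beta'-\deg_\ell\beta}{e_\ell}=n_\ell .$$
Hence \eqref{CG} is independent of $\beta$.

In type (I), take $\beta=dx_1\wedge dx_2$. There are no zeros and all degrees vanish, so $\bC_G=1$. In types (II) and (III), take the forms of Lemmas \ref{plus} and \ref{cyc}. Both are given by complex linear isomorphisms, so all degrees equal 1.
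\epf

\subsection{Proof of Theorem \ref{term}}

The orbifold is admissible and has no stacky curves. If $X$ is terminal, every stabilizer is of type (I), and Theorem \ref{prod} gives the formula. Let $r_p=|G_p|$. The orbifold Gauss-Bonnet formula and the Riemann-Roch formula for terminal 3-folds \cite[Section 10]{Reid} state
$$\int_\X c_3=\chi_{top}(X)-\sum_p\Big(1-\frac1{r_p}\Big),\qquad
\int_\X c_1c_2=24\chi(\oh_X)-\sum_p\Big(r_p-\frac1{r_p}\Big).$$
Since $c_3(T_\X\otimes K_\X)=c_3-c_1c_2$, the exponent is as claimed.

Conversely, let $p$ be a point which is not terminal. The group $G_p$ acts freely on $\com^3\setminus\{0\}$. Suppose it fixes a nonzero constant 2-form. Then $G_p\subset\SL_2\times\GL_1$, and the projection to $\GL_1$ is injective. So $G_p$ is cyclic of type $\frac1r(1,-1,a)$ with $\gcd(a,r)=1$, a contradiction.

Let $Y$ be the reduced point $p$, and let $\alpha=[\oh_Y]$. The tangent space at $Y$ is $(\com^3)^{G_p}=0$. By \eqref{dual}, the dual of the obstruction space is the space of invariant constant 2-forms, which is also 0.

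Let $Y'$ be any substack of class $\alpha$, and let $\rho'$ be the representation given by its part at $p$. Since $\det(1-g)\neq0$ for $g\neq1$, the Euler pairings with the sheaves $\oh_p\otimes\rho$ determine the character of $\rho'$ at all $g\neq1$. Hence $\rho'$ is the trivial representation plus a multiple of the regular representation. As $\chi(\oh_{Y'})=1$, we conclude $Y'=Y$. The same pairings show that $\alpha$ is not a multiple of the class of a general point.

Therefore $q^\alpha$ has coefficient 1 in $\bZ(\X)_0$, and does not occur in any power of $M(-q)$.
\epf

\subsection{Relative theory}

\begin{Corollary}
Let $\X$ be admissible, and let $S\subset\X$ be a nonsingular divisor disjoint from the stacky locus. The formula of Theorem \ref{prod} holds for the relative series $\bZ(\X/S)_0$, with the exponent of $M(-q)$ replaced by
$$\int_\X c_3(T_\X[-S]\otimes K_\X[S]).$$
Here, $T_\X[-S]$ and $K_\X[S]$ are the logarithmic tangent and canonical bundles.
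\end{Corollary}

\bpf
Degenerate $\X$ to the normal cone of $S$. The special fiber is $\X\cup_S\proj$, where $\proj=\proj(N_S\oplus\oh_S)$ is a nonsingular variety. In degree 0, the degeneration formula of \cite{Zh1} reads
$$\bZ(\X)_0=\bZ(\X/S)_0\cdot\bZ(\proj/S)_0 .$$
By \cite{LP}, the last factor is $M(-q)$ raised to the logarithmic Chern number of $(\proj,S)$. The two logarithmic Chern numbers sum to $\int_\X c_3(T_\X\otimes K_\X)$, by specialization of the relative logarithmic tangent bundle of the family.
\epf

\section{The equivariant vertex measure}

\subsection{Summary}

Let $G$ be an admissible group of diagonal matrices. Let the coordinate $x_i$ have character $t_i$ and weight $s_i$ for the diagonal torus. For a finite 3-dimensional partition $\pi$, let $Q_\pi$ be the character of $\oh/\cI_\pi$, let $\bar Q_\pi$ be its dual, and let $\rho(\pi)$ be its restriction to $G$. The virtual tangent character on $\operatorname{Hilb}(\com^3)$ is
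$$\bV_\pi=Q_\pi-\frac{\bar Q_\pi}{t_1t_2t_3}+Q_\pi\bar Q_\pi\frac{(1-t_1)(1-t_2)(1-t_3)}{t_1t_2t_3},$$
see \cite{MNOP2}. Its $G$-invariant part, $\bV_\pi^G=\sum_k\mathsf v_k\,t^k$, is the virtual tangent character for $[\com^3/G]$. Define
$$\bw_G(\pi)=\prod_{k\in\Z^3}(k_1s_1+k_2s_2+k_3s_3)^{-\mathsf v_k},\qquad
\bW_G=\sum_{\operatorname{rank}\bV^G_\pi=0}\bw_G(\pi)\,q^{\rho(\pi)}.$$
The rank condition selects virtual dimension 0. It is automatic if $G\subset\SL_3$.

Let $\Gamma_i$ be the pointwise stabilizer of the $x_i$-axis, and let $e_i=[G:\Gamma_i]$. If $\Gamma_i$ is trivial, then $\bA_{\Gamma_i}=1$.

\begin{tm}\label{vert}
For every admissible diagonal group $G$,
$$\bW_G=\bC_G\cdot M(-q)^{-\frac{(s_1+s_2)(s_1+s_3)(s_2+s_3)}{|G|\,s_1s_2s_3}}\,
\bA_{\Gamma_1}^{-\frac{s_2+s_3}{e_1s_1}}\,\bA_{\Gamma_2}^{-\frac{s_1+s_3}{e_2s_2}}\,\bA_{\Gamma_3}^{-\frac{s_1+s_2}{e_3s_3}} .$$
In particular, for the terminal singularity $\frac1r(1,-1,a)$,
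$$\bW_G=M(-q)^{-\frac{(s_1+s_2)(s_1+s_3)(s_2+s_3)}{r\,s_1s_2s_3}}.$$
\end{tm}

The trivial group is Theorem 1 of \cite{MNOP2}. The cyclic subgroups of $\SL_2$, for which $\bC_G=1$, are due to Zhou \cite{Zh2}. Both cases are used in the proof.

\subsection{Proof of Theorem \ref{vert}}

We compactify $[\com^3/G]$ using only the known charts. Start with the fan of $\proj^3/G$. Let $\tau_1,\tau_2,\tau_3$ be the 2-dimensional faces of the cone of $\com^3/G$. In the interior of the other maximal cone containing $\tau_i$, choose a lattice vector $v_i$ at lattice distance 1 from the plane of $\tau_i$, and subdivide at $v_i$.

The cone spanned by $\tau_i$ and $v_i$ defines the chart $(\com^2/\Gamma_i)\times\com$. Its 2-dimensional faces other than $\tau_i$ are nonsingular. The remaining cones can therefore be resolved by star subdivisions which leave these three cones and the original cone intact. We obtain an admissible projective toric orbifold $\X$. Its charts are $[\com^3/G]$, the three charts $[\com^2/\Gamma_i]\times\com$, and copies of $\com^3$.

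Every character of $G$ extends to a line bundle on $\X$. Hence the monomials $q^\rho$ remain distinct on $\X$. All charts except possibly the first have virtual dimension 0 in every class. By virtual localization \cite{GP}, $\bZ(\X)_0$ is the product of $\bW_G$ with the vertices of the other charts.

On the other hand, $\bZ(\X)_0$ is given by Theorem \ref{prod}, with the single point factor $\bC_G$. Expand the exponents by the Bott residue formula. The origin of $[\com^3/G]$ contributes
$$-\frac{(s_1+s_2)(s_1+s_3)(s_2+s_3)}{|G|\,s_1s_2s_3}\qquad\text{and}\qquad-\frac{s_j+s_k}{e_is_i}$$
to $\int_\X c_3(T_\X\otimes K_\X)$ and to $d_i$ respectively, where $\{i,j,k\}=\{1,2,3\}$. By \cite{MNOP2,Zh2}, the contributions of the other fixed points reproduce exactly their vertices. Cancelling these gives the formula.
\epf

\subsection{An example}

Let $G=\{\pm1\}$. Three partitions contribute to the coefficient of $q$, each with two boxes. For $Q_\pi=1+t_1$,
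$$\bV_\pi^G=\frac1{t_1^2}+\frac{t_1}{t_2}+\frac{t_1}{t_3}-\frac1{t_1t_2}-\frac1{t_1t_3}-\frac1{t_2t_3},\qquad
\bw_G(\pi)=\frac{(s_1+s_2)(s_1+s_3)(s_2+s_3)}{2s_1(s_1-s_2)(s_1-s_3)} .$$
The three measures sum to
$$\frac{(s_1+s_2)(s_1+s_3)(s_2+s_3)}{2s_1s_2s_3},$$
in agreement with Theorem \ref{vert}.

\subsection{Other singularities}\label{open}

We do not obtain a closed formula for all orbifolds. Two problems remain.

First, $\bC_G$ is not evaluated outside types (I), (II), and (III). For abelian $G$, Theorem \ref{vert} determines each coefficient by a finite sum over partitions. By Morrison's classification \cite{Mor}, the only isolated canonical cyclic quotient singularity outside the three types is $\frac1{14}(1,9,11)$.

Second, if $\X$ is not admissible, the zeros of a continuous 2-form cannot in general be made isolated. For example, every 2-form vanishes along a curve of transverse $\frac13(1,1)$ singularities. Theorem \ref{loc} still applies, but we have not computed the contribution of such a curve.

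\end{document}
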